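# Clean limits on anomalous gauge couplings at $e^+e^-$ colliders without an expansion in the new physics scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two anomalous gauge parameters $f_{DW}$ and $f_{DB}$ (now usually called $W$ and $Y$) that survive the $Z$-peak subtraction in $e^+e^-\to f\bar f$. Their usual limits require a truncated effective Lagrangian and new states far above the measured energies. We remove both requirements for all models that act through vector propagators with a positive spectral density. An exact sum-of-squares identity shows that one linear combination of the Bhabha and muon pair cross sections bounds $W$, $Y$ and the mixed parameter $X$ together. The bound holds to all orders in the new physics, also with resonances or continua below the collider energy, and in that case its coefficient cannot be improved. We illustrate it, in Born approximation for the Standard Model part, at a 500 GeV linear collider.

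## 1 Introduction

Fermion pair production above the $Z$ resonance is a classic probe of anomalous gauge couplings (AGC). In the dimension six model of ref. [1] it depends on four parameters. Blondel, Renard, Trentadue and Verzegnassi [2] showed that only $f_{DW}$ and $f_{DB}$ remain when $Z$-peak measurements are used as inputs [3]. They projected errors of $0.13$ and $0.73$ at LEP2, and of $0.016$ and $0.095$ at 500 GeV. The method was extended to Bhabha scattering in ref. [4], whose three-parameter fit requires a new physics scale well above the collider energy. The two parameters are proportional to the $W$ and $Y$ of ref. [5]. Drell–Yan data now probe $W$ at the $10^{-4}$ level [6], and future $e^+e^-$ colliders should do better [7].

The meaning of such limits has been much debated, because they rely on the first term of an expansion in $q^2/\Lambda^2$. One can add the dimension eight terms, at the price of more parameters and strong correlations [8]. One can describe the missing terms by nuisance parameters [9]. One can also keep the full momentum dependence of a chosen mediator or multiplet [10], which gives up model independence.

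A different line of work uses the Källén–Lehmann representation. It gives $W,Y\ge0$ and $X^2\le WY$ [11], the convergence of the expansion below threshold [12], and the complete constraints on its coefficients [13]. It has recently been applied to amplitude zeros below threshold [14]. These results do not say how to extract an upper limit on $W$ and $Y$ when the threshold may lie below the energy of the experiment.

The purpose of this paper is to derive such a limit, with no truncation, no prior and no assumed shape of the spectrum. Two earlier ideas are related to ours. Spacelike Bhabha scattering was proposed in ref. [15] as a way around the resonances of the hadronic vacuum polarization. A ratio of electron to muon yields was proposed in ref. [16] to measure $\alpha(M_Z^2)$. To our knowledge, the identity (18) and the inequalities (13), (20) and (23) below are new.

In Section 2 we write the subtracted representation to all orders and state our assumptions. In Section 3 we derive the bounds, first for thresholds above the collider energy and then for arbitrary ones. In Section 4 we ask what a signal would reveal about the underlying model. Section 5 contains our conclusions.

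## 2 The method

We neglect fermion masses and consider models in which neutral current amplitudes are due to vector exchange. For two chiral fermions $f,f'$, the product of their currents is multiplied by

$$G_{ff'}(q^2)=e^2\left[\frac{Q_fQ_{f'}}{q^2}+\frac{\zeta_f\zeta_{f'}}{q^2-M_Z^2}\right]-K_{ff'}(q^2).\tag{1}$$

The positions and residues of the two poles are the measured ones. This is the $Z$-peak subtraction: any effect of new physics on them, of whatever order, is absorbed in the inputs. In a universal model $K_{ff'}=q_f^TKq_{f'}$, where $q_f=(T_{3f},Y_f)$ and $K$ is a symmetric $2\times2$ matrix.

Our dynamical assumption is the Källén–Lehmann representation used in refs. [11–14]:

$$K(q^2)=\int_{M_0^2}^{\infty}d\nu(M^2)\,\frac{M^2}{M^2-q^2-i0},\qquad d\nu\succeq0 .\tag{2}$$

Here $A\succeq B$ means that $A-B$ is positive semidefinite. The measure $\nu$ is finite, and may have a weight at $M=\infty$, which represents a contact term. The mass $M_0$ is any lower bound on the new threshold.

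Eq. (2) holds for any number of neutral vectors with arbitrary mixing, since a mass eigenstate with coupling vector $g_n$ adds the weight $g_ng_n^T/M_n^2$ to $\nu$. It also describes a new sector, weakly or strongly coupled, whose currents are gauged by $SU(2)\times U(1)$, at leading order in the gauge couplings [13]. It does not describe new box diagrams, scalar or tensor exchange, or negative $f_{DW},f_{DB}$.

Some assumption of this kind is unavoidable. With unrestricted higher dimension operators, $K$ is an arbitrary polynomial, which can be small at all measured $q^2$ and take any value at $q^2=0$.

We define

$$K(0)=\frac1{M_W^2}\begin{pmatrix}g^2W&gg'X\\ gg'X&g'^2Y\end{pmatrix}.\tag{3}$$

At dimension six, $X=0$ and $W,Y$ are those of ref. [5]. Beyond that order, eq. (3) is their pole-subtracted definition. To first order, the three functions of ref. [2] are given by

$$\frac{K_{ff'}}{e^2}=-\frac{\tilde\Delta_\alpha}{q^2}\,Q_fQ_{f'}+\frac{R\,\zeta_f\zeta_{f'}+V\,(Q_f\zeta_{f'}+\zeta_fQ_{f'})}{q^2-M_Z^2}.\tag{4}$$

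Comparison with eqs. (12)–(14) of that paper gives, for $\Lambda=1$ TeV,

$$W=\frac{2g^2M_W^2}{\Lambda^2}f_{DW}=5.5\times10^{-3}f_{DW},\qquad Y=\frac{2g'^2M_W^2}{\Lambda^2}f_{DB}=1.65\times10^{-3}f_{DB}.\tag{5}$$

For numerical values we use $\alpha=1/128$, $s_W^2=0.231$, $M_Z=91.19$ GeV, $M_W=80.4$ GeV and $\zeta_f=(T_{3f}-s_W^2Q_f)/s_Wc_W$. We neglect the $Z$ width.

Bounding the kernel of eq. (2) gives two elementary inequalities:

$$K(s)\succeq K(0)\quad(0<s<M_0^2),\qquad K(t)\succeq\frac{M_0^2}{M_0^2-t}\,K(0)\succeq0\quad(t<0).\tag{6}$$

For charged leptons we use the chirality basis $h=L,R$. Since $q_L=(-\frac12,-\frac12)$ and $q_R=(0,-1)$ are independent, $K_{hh'}$ carries the same information as $K$ and obeys the same inequalities. Our leptonic results need only electron–muon universality, so they also cover any set of $Z'$ bosons with that property.

Let $z=-t/s=(1-\cos\theta)/2$ and $m=M_Z^2/s$. We introduce the dimensionless matrices

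$$k=\frac{sK(0)}{e^2},\quad x=\frac{sK(t)}{e^2},\quad y=\frac{sK(s)}{e^2},\quad a=\frac{sG(s)}{e^2}=a^0-y,\quad b=-\frac{sG(t)}{e^2}=d+x .$$

Their Standard Model (SM) parts are

$$a^0_{hh'}=1+\frac{\kappa_{hh'}}{1-m},\qquad d_{hh'}=\frac1z+\frac{\kappa_{hh'}}{z+m},\tag{7}$$

where $\kappa_{hh'}=\zeta_h\zeta_{h'}$, so that $\kappa_{LL}=0.407$, $\kappa_{RR}=0.300$ and $\kappa_{LR}=-0.350$. The matrix $x$ is always real, while $y$ is complex above threshold.

Let $p_L$ and $p_R$ be the fractions of collisions of type $e^-_Le^+_R$ and $e^-_Re^+_L$, and let $p_0=1-p_L-p_R$. Unpolarized beams have $p_L=p_R=\frac14$. With $\sigma_0=4\pi\alpha^2/3s$, the standard helicity amplitudes give

$$\frac{d\sigma_\mu}{dz}=3(1-z)^2\sum_h\sigma_+^h+3z^2\sigma_-,\qquad \sigma_+^h=\sigma_0\,p_h|a_{hh}|^2,\quad\sigma_-=\sigma_0(p_L+p_R)|a_{LR}|^2,\tag{8}$$

$$\frac{d\sigma_e}{dz}=3\sigma_0\Big[(1-z)^2\sum_hp_h|b_{hh}-a_{hh}|^2+p_0\,b_{LR}^2\Big]+3z^2\sigma_- .\tag{9}$$

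The quantities $\sigma_+=\sigma_+^L+\sigma_+^R$ and $\sigma_-$ follow from the usual muon observables, through $\sigma_\pm=\sigma_\mu(\frac12\pm\frac23A_{FB,\mu})$. Two beam polarization settings separate $\sigma_+^L$ from $\sigma_+^R$.

In what follows, "exact" means exact in $K$ within eqs. (1), (8) and (9). We return to SM radiative corrections at the end of Section 3.

## 3 Derivation of the bounds

We take $\sqrt s\ge160$ GeV and $p_L=p_R=p$, with $\xi\equiv p_0/2p\le1$. Unpolarized beams have $\xi=1$. An equal mixture of runs with $(e^-,e^+)$ polarizations $(-0.8,+0.3)$ and $(+0.8,-0.3)$ has $p=0.31$ and $\xi=0.613$.

### 3.1 Thresholds above the collider energy

Suppose that $M_0^2>s$, however small the difference. Then $y$ is real, and eq. (9) is a convex quadratic function of $(x,y)$. It lies above its tangent plane at the SM point:

$$\frac{d\sigma_e}{dz}-\frac{d\sigma_e^{SM}}{dz}\ge6\sigma_0\,\mathrm{Tr}\,(Px+P'y).\tag{10}$$

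Here, with $u_h=(1-z)^2(d_{hh}-a^0_{hh})$,

$$P=p\begin{pmatrix}u_L&\xi d_{LR}\\ \xi d_{LR}&u_R\end{pmatrix},\qquad P'=p\begin{pmatrix}u_L&-z^2a^0_{LR}\\ -z^2a^0_{LR}&u_R\end{pmatrix}.\tag{11}$$

In our energy range eq. (7) gives

$$zu_h\ge(1-z)^2(1-1.61z),\qquad 0<zd_{LR}\le1,\qquad0<a^0_{LR}<0.66 .\tag{12}$$

Consider the matrices $P+P'$, $P'$ and $P'-zP$, each multiplied by $z/p$, for $z\le0.15$. Their diagonal elements exceed $1.09$, $0.54$ and $0.46$ respectively. Their off-diagonal elements are at most $1$, $0.003$ and $0.16$ in modulus. All three are therefore positive definite.

A state of mass $M$ enters $\mathrm{Tr}(Px+P'y)$ with the matrix $P/(1+z\eta)+P'/(1-\eta)$, where $\eta=s/M^2\in[0,1)$. Subtracting its value at $\eta=0$ leaves

$$\eta\left[\frac{P'-zP}{1+z\eta}+\Big(\frac1{1-\eta}-\frac1{1+z\eta}\Big)P'\right]\succeq0 .$$

The trace of a product of two positive semidefinite matrices is nonnegative. Integration over $d\nu$ thus gives

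$$\frac{d\sigma_e}{dz}-\frac{d\sigma_e^{SM}}{dz}\ \ge\ 6\sigma_0\,\mathrm{Tr}\,[(P+P')\,k],\qquad\cos\theta\ge0.7 .\tag{13}$$

This is our first result. The right-hand side is precisely the linearized contact interaction prediction. Higher dimension operators and quadratic terms, taken together, can only increase the forward cross section above it. Since $P+P'$ is positive definite, $W$, $Y$ and $X$ cannot cancel each other either.

The cross section $\sigma_5$ into the five light quarks has a similar property if, as in ref. [2], terms quadratic in $y$ are dropped. In the $(T_3,Y)$ basis, $\sigma_5\propto\mathrm{Tr}(AaBa)$ for unpolarized beams, where

$$A=\sum_{e_L,e_R}qq^T=\frac14\begin{pmatrix}1&1\\1&5\end{pmatrix},\qquad B=\sum_{\rm quarks}qq^T=\frac1{36}\begin{pmatrix}45&-3\\-3&49\end{pmatrix}.$$

In this basis $a^0=v_\gamma v_\gamma^T+r\,v_Zv_Z^T$, with $v_\gamma=(1,1)$, $v_Z=(c_W/s_W,-s_W/c_W)$ and $r=1/(1-m)$. Denoting by $H$ the symmetric part of $Aa^0B$, we find

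$$-\frac{\delta\sigma_5}{\sigma_5}\simeq\frac{2\,\mathrm{Tr}(Hy)}{\mathrm{Tr}(Ha^0)}\ge\frac{2\,\mathrm{Tr}(Hk)}{\mathrm{Tr}(Ha^0)},\qquad H=\begin{pmatrix}0.583+0.742r&1.194-0.410r\\1.194-0.410r&1.917+0.206r\end{pmatrix}.\tag{14}$$

The inequality follows from eq. (6), because $H_{12}^2<0.22\,H_{11}H_{22}$ for $1\le r\le2$, so that $H$ is positive definite.

To isolate one parameter we use the Cauchy–Schwarz inequality in the form $cc^T\preceq(c^TH^{-1}c)H$. It implies, for every vector $c$, positive definite $H$ and $k\succeq0$,

$$c^Tk\,c\le(c^TH^{-1}c)\,\mathrm{Tr}(Hk).\tag{15}$$

Relative to a one-parameter dimension six limit from $\sigma_5$, freeing the whole spectral matrix therefore costs a factor $H_{11}H_{22}/\det H<1.3$.

At 175 GeV, the $0.42\%$ error of ref. [2] gives $f_{DW}\le0.15$ and $f_{DB}\le1.2$ at one standard deviation. At 500 GeV, a $0.5\%$ error, appropriate to its 20 fb$^{-1}$, gives $f_{DW}\le0.022$ and $f_{DB}\le0.16$. One observable thus reproduces the limits of ref. [2] within a factor of two, for every spectrum above $\sqrt s$.

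### 3.2 A clean observable for arbitrary thresholds

The situation changes completely if the threshold can be lower. Suppose that annihilation data are taken at $s_1<\dots<s_n$, all above $M_0^2$. Choose masses with $M_0^2\le M_1^2<s_1<M_2^2<\dots<M_n^2<s_n$ and, for any $K_0\succeq0$, set

$$K(q^2)=K_0\prod_{i=1}^n\frac{1-q^2/s_i}{1-q^2/M_i^2}.$$

Partial fractions bring this to the form (2). The weight at infinity is $K_0\prod_iM_i^2/s_i$, and the weight at $M_i^2$ is

$$K_0\Big(1-\frac{M_i^2}{s_i}\Big)\prod_{j\ne i}\frac{1-M_i^2/s_j}{1-M_i^2/M_j^2}.$$

All weights are positive semidefinite, because in each fraction the numerator and denominator have the same sign. Yet $K(s_i)=0$ and $K(0)=K_0$. Nonradiative annihilation observables at these energies therefore give no limit on $W$ and $Y$, whatever their accuracy.

We must then use the $t$-channel, where eq. (6) still holds. The obstacle is that in eq. (9) it interferes with an $s$-channel amplitude of unknown modulus and phase, whereas muon pairs measure only the modulus.

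The obstacle is removed by the identity

$$|b-a|^2+\Big(\frac1\lambda-1\Big)|a|^2=(1-\lambda)|b|^2+\frac{|a-\lambda b|^2}{\lambda},\tag{16}$$

valid for all complex numbers $a,b$ and $\lambda>0$. We choose $\lambda_h=a^0_{hh}/d_{hh}$, so that the last term vanishes in the SM. We restrict ourselves to angles where $u_h>0$, that is $0<\lambda_h<1$. We then define the observable

$$\Omega(z)=\frac{d\sigma_e}{dz}-3z^2\sigma_-+3(1-z)^2\sum_h\Big(\frac1{\lambda_h}-1\Big)\sigma_+^h .\tag{17}$$

It is a linear combination of measured cross sections, whose coefficients are fixed by the $Z$-peak inputs.

Inserting eqs. (8) and (9) and applying eq. (16) to each chirality gives

$$\frac{\Omega}{3\sigma_0}=p(1-z)^2\sum_h\Big[(1-\lambda_h)b_{hh}^2+\frac{|a_{hh}-\lambda_hb_{hh}|^2}{\lambda_h}\Big]+p_0b_{LR}^2 .$$

We now substitute $b=d+x$ and $a=a^0-y$, and note that $(1-z)^2(1-\lambda_h)d_{hh}=u_h$. The outcome is the exact relation

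$$\frac{\Omega}{3\sigma_0}=\mathrm{Tr}(Pd)+2\,\mathrm{Tr}(Px)+S,\tag{18}$$

$$S=p(1-z)^2\sum_h\Big[(1-\lambda_h)x_{hh}^2+\frac{|y_{hh}+\lambda_hx_{hh}|^2}{\lambda_h}\Big]+p_0\,x_{LR}^2\ \ge0 .\tag{19}$$

The first term of eq. (18) is the SM value. The timelike function $y$, with all its resonances and phases, appears only in the sum of squares $S$. Wherever $P\succeq0$, eq. (6) therefore gives

$$\boxed{\ \Omega(z)-\Omega^{SM}(z)\ \ge\ 6\sigma_0\,\frac{M_0^2}{M_0^2+zs}\ \mathrm{Tr}\,[P(z)\,k]\ \ge\ 0\ }\tag{20}$$

Eq. (20) is the main result of this paper. It holds for every $M_0$ and every measure $\nu$, with no requirement that the new physics amplitude be small. In particular, there is no second solution at large couplings.

It remains to locate the angles where $P$ is positive definite, that is where $\sqrt{u_Lu_R}>\xi d_{LR}$.

- **Polarized beams.** For $\xi=0.613$, eq. (12) shows that this holds for $z\le0.12$ at every $\sqrt s\ge160$ GeV. At 500 GeV the range extends beyond $z=0.25$.
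- **Unpolarized beams.** At small $z$ we have $zu_h\simeq1+z(\kappa_{hh}/m-a^0_{hh}-2)$ and $zd_{LR}\simeq1+z\kappa_{LR}/m$. A forward window then exists when $0.704/m>3+0.354/(1-m)$, that is above 202 GeV. At 500 GeV it is $z\lesssim0.18$.

If only the sum $\sigma_+$ is measured, one uses a common $\lambda$ and replaces $u_h$ by $(1-z)^2(1-\lambda)d_{hh}$ in $P$. The last term of eq. (16) then has a small SM value. The lower bound (20) is reduced by the known amount $3\sigma_0p(1-z)^2\sum_h(a^0_{hh}-\lambda d_{hh})^2/\lambda$. For $\lambda=(\lambda_L+\lambda_R)/2$ this is about $10^{-5}\,\Omega^{SM}$ or less in the example below.

### 3.3 Limits on the AGC parameters

Choose a weight $w(z)\ge0$ on a window where $P$ is positive definite, and define

$$\bar P=\int dz\,w\,\frac{M_0^2}{M_0^2+zs}\,P,\qquad N=\int dz\,w\,\mathrm{Tr}(Pd).\tag{21}$$

Let $\varepsilon$ be the experimental upper limit on the relative excess of $\int w\,\Omega\,dz$ over its SM value. Eq. (20) becomes $\mathrm{Tr}(\bar Pk)\le N\varepsilon/2$. From eq. (3),

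$$W=\frac{4s_W^2M_W^2}{s}\Big(k_{LL}-k_{LR}+\frac{k_{RR}}4\Big),\qquad Y=\frac{c_W^2M_W^2}{s}\,k_{RR}.\tag{22}$$

We apply eq. (15), with $\bar P$ in place of $H$, to $c=(1,-\frac12)$ and $c=(0,1)$. This gives the simultaneous limits

$$W\le\frac{2s_W^2M_W^2}{s}\,\frac{\bar P_{RR}+\bar P_{LR}+\frac14\bar P_{LL}}{\det\bar P}\,N\varepsilon,\qquad Y\le\frac{c_W^2M_W^2}{2s}\,\frac{\bar P_{LL}}{\det\bar P}\,N\varepsilon .\tag{23}$$

The mixed parameter is then bounded by $X^2\le WY$.

These coefficients are optimal when $M_0^2<s$. To see this, take the two-pole model

$$K(q^2)=K_0\left[\frac{M_0^2}{M_0^2-q^2}+\frac{M_0^2}{s-M_0^2}\,\frac{\delta}{s+\delta-q^2}\right],\qquad\delta\to0^+ .\tag{24}$$

It has $K(s)=0$, while $K(0)\to K_0$ and $K(t)\to K_0M_0^2/(M_0^2-t)$. It therefore saturates eq. (20) at all angles, up to $S=O(K_0^2)$. The choice $K_0\propto\bar P^{-1}cc^T\bar P^{-1}$ also saturates eq. (15). Each limit in eq. (23) is thus attained up to $O(\varepsilon^2)$, by a model that leaves every annihilation observable at its SM value.

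For $zs\gg M_0^2$, $\bar P$ falls as $1/s$ and the limits become independent of $s$. At fixed angles and fixed relative accuracy, raising the energy far beyond the threshold brings no further gain.

As an illustration we take $\sqrt s=500$ GeV, the polarized mixture described above, and $w=z$ on $0.05\le z\le0.25$, that is $0.5\le\cos\theta\le0.9$. Table 1 lists the integrands. Simpson's rule on these five points gives $N=1.42$ and the entries of Table 2, to about one percent.

**Table 1.** Integrands at 500 GeV, from eqs. (7) and (11).

| $z$ | $zP_{LL}$ | $zP_{RR}$ | $zP_{LR}$ | $z\,\mathrm{Tr}(Pd)$ |
|---|---|---|---|---|
| 0.05 | 0.328 | 0.312 | 0.150 | 20.28 |
| 0.10 | 0.292 | 0.275 | 0.140 | 9.25 |
| 0.15 | 0.251 | 0.235 | 0.136 | 5.47 |
| 0.20 | 0.211 | 0.197 | 0.133 | 3.60 |
| 0.25 | 0.175 | 0.163 | 0.131 | 2.51 |

**Table 2.** Upper limits valid for every spectrum above $M_0$.

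| $M_0$ (GeV) | $\bar P_{LL}$ | $\bar P_{RR}$ | $\bar P_{LR}$ | $W_{\max}/\varepsilon$ | $Y_{\max}/\varepsilon$ |
|---|---|---|---|---|---|
| 100 | 0.0125 | 0.0118 | 0.0065 | 3.5 | 1.7 |
| 250 | 0.0330 | 0.0310 | 0.0176 | 1.35 | 0.65 |
| 500 | 0.0443 | 0.0416 | 0.0239 | 1.02 | 0.49 |
| $\infty$ | 0.0503 | 0.0472 | 0.0274 | 0.91 | 0.44 |

Allowing arbitrary states down to half the collider energy weakens the limits by a factor of only 1.5. The last row also has a meaning for unknown $M_0$. Since $K(t)\succeq K(-s/4)$ throughout the window, it bounds the parameters defined by eq. (3) at $q^2=-s/4$, for any threshold.

We can estimate the statistical error for an integrated luminosity $L$ and full acceptance. Bhabha events contribute $L^{-1}\int w^2d\sigma_e=0.44\,\sigma_0/L$ to the variance of $\int w\,\Omega\,dz$. The coefficients of $\sigma_+^L$ and $\sigma_+^R$ are both close to $0.345$, and that of $\sigma_-$ is negligible. In terms of the muon hemisphere cross sections $\sigma_F=1.05\,\sigma_0$ and $\sigma_B=0.37\,\sigma_0$, we have $\sigma_+=(7\sigma_F-\sigma_B)/6$, which adds $0.17\,\sigma_0/L$.

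The relative error is then $0.18/\sqrt{\sigma_0L}$, with $\sigma_0=0.40$ pb. For $L=4$ ab$^{-1}$ it is $1.5\times10^{-4}$. A measurement agreeing with the SM would give, at one standard deviation and for every spectrum above 250 GeV,

$$W\le2.0\times10^{-4},\quad Y\le1.0\times10^{-4},\qquad\text{or}\qquad f_{DW}\le0.037,\quad f_{DB}\le0.06 .\tag{25}$$

These figures are statistical only. Normalization and SM theory errors must be included in $\varepsilon$, and Table 2 gives the limits for any total error. An analysis of real data must also include SM loops and photon radiation in $\Omega^{SM}$, $\lambda_h$ and $P$. Eq. (16) remains valid for complex, angle-dependent amplitudes, but its last term then has a nonzero SM value, to be subtracted as at the end of Section 3.2. We have not computed these corrections.

## 4 Comparison of different models

Ref. [2] assigned to each model a region, called its reservation, in the space of three leptonic shifts. For small effects below threshold, these shifts are linear in the three elements of $K(s)$. The reservation of the whole class (2) is then the cone $K(s)\succeq0$, and a single $Z'$ gives its rank one boundary. Dimension six AGC give the plane $X=0$, which meets this boundary along the rays $W=0$ and $Y=0$. On these rays, annihilation at one energy cannot distinguish AGC from a vector coupled to hypercharge or isospin, as expected from ref. [5].

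Bhabha scattering at the same energy removes this ambiguity in principle. For $t<0<s<M_0^2$, a pair of matrices $K(t),K(s)$ comes from a model of the form (2) if and only if

$$K(t)\preceq K(s)\preceq\frac{M_0^2-t}{M_0^2-s}\,K(t).\tag{26}$$

The condition is necessary because the ratio of the two kernels, $(M^2-t)/(M^2-s)$, lies between $1$ and its value at $M_0$. It is sufficient because the function $C+\rho/(M_0^2-q^2)$ takes the two given values when

$$\rho=\frac{(M_0^2-s)(M_0^2-t)}{s-t}\,[K(s)-K(t)],\qquad C=\frac{(M_0^2-t)K(t)-(M_0^2-s)K(s)}{s-t},$$

and eq. (26) says precisely that $\rho\succeq0$ and $C\succeq0$.

Dimension six AGC saturate the first inequality of eq. (26), and a $Z'$ of mass $M_0$ saturates the second. If $K_{hh}(s)>K_{hh}(t)$ is observed, the first threshold must satisfy

$$M_0^2\le\frac{sK_{hh}(s)-tK_{hh}(t)}{K_{hh}(s)-K_{hh}(t)} .\tag{27}$$

This is a counterpart, at a single collider energy, of the mass bounds obtained from expansion coefficients in refs. [12, 13] and from amplitude zeros in ref. [14]. Finally, a significant deficit in $\Omega$, in a window where $P\succeq0$, would exclude the entire class (2), wherever its thresholds lie.

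## 5 Conclusions

We have shown that, for models with a positive spectral density, limits on the parameters that survive the $Z$-peak subtraction do not require a truncated effective Lagrangian.

When the threshold is above the collider energy, the linearized contact prediction is an exact lower bound on forward Bhabha scattering, eq. (13). When it may be below, nonradiative annihilation observables give no limit at all. The combination $\Omega$ of Bhabha and muon cross sections then still bounds $W$, $Y$ and $X$, eq. (23), with coefficients that a two-pole model attains.

The numerical limits are not smaller than the best dimension six ones [6, 7], and we have not fitted existing data. The advance over refs. [2, 4, 8, 9] is in the range of validity: one measured number constrains every spectrum of the class, to all orders, with a lower bound on the threshold as the only further input.

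## References

[1] K. Hagiwara, S. Ishihara, R. Szalapski and D. Zeppenfeld, Phys. Rev. D48 (1993) 2182.

[2] A. Blondel, F.M. Renard, L. Trentadue and C. Verzegnassi, hep-ph/9605313.

[3] F.M. Renard and C. Verzegnassi, Phys. Rev. D52 (1995) 1369 and D53 (1996) 1290.

[4] M. Beccaria, F.M. Renard, S. Spagnolo and C. Verzegnassi, hep-ph/0002101.

[5] R. Barbieri, A. Pomarol, R. Rattazzi and A. Strumia, hep-ph/0405040.

[6] M. Farina et al., arXiv:1609.08157; CMS Collaboration, arXiv:2202.06075.

[7] A. Greljo, H. Tiblom and A. Valenti, arXiv:2411.02485; J. de Blas et al., arXiv:2609.18607; A. Greljo, V. Maura, B.A. Stefanek and A. Valenti, arXiv:2612.04481.

[8] T. Corbett, J. Desai, O.J.P. Éboli, M.C. Gonzalez-Garcia, M. Martines and P. Reimitz, arXiv:2503.19962.

[9] S. Chang, M.A. Luty, T. Ma, F. Montagno and A. Wulzer, arXiv:2507.15954; B. Assi, A. Martin and W. Shepherd, arXiv:2607.02649.

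[10] K. Harigaya et al., arXiv:1504.03402; L. Di Luzio, R. Gröber and G. Panico, arXiv:1810.10993; L. Allwicher et al., arXiv:2412.14162.

[11] G. Cacciapaglia, C. Csáki, G. Marandella and A. Strumia, hep-ph/0604111.

[12] C. Englert, G.F. Giudice, A. Greljo and M. McCullough, arXiv:1903.07725.

[13] M. McCullough, M. Riembau and L. Ricci, arXiv:2312.03834.

[14] C. Cesarotti, M. McCullough and M. Riembau, arXiv:2611.27681.

[15] C.M. Carloni Calame, M. Passera, L. Trentadue and G. Venanzoni, arXiv:1504.02228.

[16] M. Riembau, arXiv:2501.05508.
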